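\documentclass[oneside,reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=magenta]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\qd}[1]{\mathtt{d}_{#1}}
\newcommand{\om}[1]{\omega(#1)}
\newcommand{\ch}[2]{\rho_{#1}(#2)}
\newcommand{\fm}[1]{\mathtt{N}(#1)}
\newcommand{\vac}{\mathtt{0}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\vera}{\mathcal{V}}

\begin{document}

\title{Local FC sets: integrality by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{conformal symmetry, orbifold models, modular data, Galois action}

\begin{abstract}
We give a short proof of Bantay's theorem that the elements of a local FC set
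have integer quantum dimensions. The idea is to replace a Galois automorphism by
a polynomial that agrees with it on the spectrum of a single fusion matrix. No
structure theory of FC sets, reconstruction theorem or symmetric group is
needed, and the integrality of the squared dimensions follows from the axioms of
modular data alone.
\end{abstract}

\maketitle

\section{Introduction}

When a conformal model is an orbifold, the primaries contained in the vacuum
sector of the parent model correspond to the irreducible representations of the
twist group, and their quantum dimensions are the degrees of these
representations. Orbifold deconstruction \cite{BantayGuide} tries to recover the
group from such a set of primaries. The candidates were studied by Bantay
\cite{BantayFC} under the name of local FC sets, and the main theorem of that
paper (Theorem 7 there, Theorem \ref{thm:main} below) says that every candidate
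passes the most obvious test: all its quantum dimensions are integers.

Two kinds of proof are known. The one in \cite{BantayFC} works with modular data
and the Galois symmetry of conformal weights. It rests on a theory of classes and
blocks, including orthogonality relations, a product rule, central quotients and
the Ramond class, and it treats integral and half-integral weights separately.
The other kind works in the symmetric tensor category spanned by the set. One may
invoke the reconstruction theorems of Doplicher--Roberts \cite{DR} and Deligne
\cite{Deligne}, but the simplest earlier proof that we know is that of Doplicher,
Haag and Roberts \cite{DHR}. They let the symmetric groups act on all tensor
powers of an object of dimension $\mathtt d$ and compute the categorical trace of
the (anti)symmetrizers. The result $\binom{\mathtt d}{n}$ is non-negative for all
$n$ only if $\mathtt d$ is an integer.

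The proof given here is a computation with polynomials in one fusion matrix. For
a primary $\alpha$ and a Galois automorphism $\sigma$, Lagrange interpolation
provides a polynomial $f$ that agrees with $\sigma$ on the eigenvalues of the
fusion matrix of $\alpha$. Fusing $f(\alpha)$ with the Galois conjugate of the
vacuum gives a multiple of a single primary, the Galois conjugate of $\alpha$. If
$\alpha$ lies in a local set, the standard formula for the $S$-matrix in terms of
conformal weights turns this into an identity between weights and dimensions,
Eq.\eqref{eq:key}, and the theorem follows in two lines.

Compared with \cite{BantayFC}, we start from the same background facts and need
none of the intermediate theory, nor any case distinction. The argument of
\cite{DHR} is itself brief once the category and its trace calculus are in place,
so the gain over it lies in the means rather than in the length: we use only
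numerical identities and interpolation. The one deep background fact, the Galois
symmetry of the weights, serves only to fix a sign, and we also show how to do
without it.

The plan of comparing the weights of the Galois conjugates of $\alpha$ and of the
vacuum is taken from \cite{BantayFC}; for the general link between integrality
and the Galois action on subcategories see \cite[Theorem 4.1.6]{PSYZ}. We have
not found the interpolation argument or Eq.\eqref{eq:key} in the literature.

Section \ref{sec:prelim} lists the standard facts that we use. Section
\ref{sec:local} extracts from locality the one formula we need, and Section
\ref{sec:galois} combines it with interpolation to prove the theorem. Section
\ref{sec:sign}, on which that proof does not depend, gives the alternative ending.

\section{Preliminaries}\label{sec:prelim}

Fix a rational unitary conformal model, with vacuum $\vac$ and fusion rules
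$N_{pq}^r$. Its modular matrix $S$ is symmetric and unitary, and the quantum
dimensions $\qd p=S_{\vac p}/S_{\vac\vac}$ are positive. The exponentiated
conformal weights $\om p=\exp(2\pi\mathtt i\mathtt h_p)$ are roots of unity, with
$\om\vac=1$. For the following facts see e.g.\ \cite{BK,Gannon}.

The fusion matrices $\fm p$, with entries $[\fm p]_q^r=N_{pq}^r$, form a basis of
the commutative Verlinde algebra $\vera$, in which
$\fm p\fm q=\sum_rN_{pq}^r\fm r$ and $\fm\vac$ is the identity. By Verlinde's
formula \cite{Verlinde}, the irreducible representations of $\vera$ are the maps
$\rho_w$, one for each primary $w$, that send $\fm q$ to
\[
\ch wq=\frac{S_{qw}}{S_{\vac w}}.
\]
Since $S$ is invertible, an element of $\vera$ is determined by its images under
the $\rho_w$. The numbers $\ch wq$ are the eigenvalues of the integer matrix
$\fm q$, so they are algebraic integers; among them is $\ch\vac q=\qd q$. The
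symmetry of $S$ reads
\begin{equation}\label{eq:sym}
\qd p\,\ch pq=\qd q\,\ch qp ,
\end{equation}
and the modular relation $(ST)^3=S^2$ gives the balancing formula
\begin{equation}\label{eq:bal}
\qd p\,\ch pq=\sum_rN_{pq}^r\,\qd r\,\frac{\om p\om q}{\om r}.
\end{equation}

Throughout, $\sigma$ denotes an automorphism of the field of algebraic numbers,
and $\sigma^2=\sigma\circ\sigma$. The fusion rules being rational,
$q\mapsto\sigma(\ch pq)$ is again a representation of them. Hence
\cite{dBG,CG} there is a unique primary $\sigma p$ such that
\begin{equation}\label{eq:gal}
\ch{\sigma p}q=\sigma\bigl(\ch pq\bigr)\qquad\text{for all }q.
\end{equation}
Finally, the Galois symmetry of the weights, a consequence of the congruence
subgroup property (\cite{BantayKernel}, \cite[Theorem II(iii)]{DLN}), states that
\begin{equation}\label{eq:cong}
\frac{\om{\sigma p}}{\om{\sigma\vac}}=\sigma^2\bigl(\om p\bigr)
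\end{equation}
for every primary $p$. It will be used once, in the last step.

\section{Local sets}\label{sec:local}

\begin{defn}[\cite{BantayFC}]
A set $\g$ of primaries is an FC set if $\vac\in\g$, and $\gamma\in\g$ whenever
$N_{\alpha\beta}^\gamma>0$ for some $\alpha,\beta\in\g$. It is local if
$\ch\beta\alpha=\qd\alpha$ for all $\alpha,\beta\in\g$.
\end{defn}

In the notation of \cite{BantayFC}, the last condition is $\g\subseteq\g^\perp$.
Let $\lambda$ be the linear functional on $\vera$ defined by
$\lambda(\fm r)=\qd r/\om r$, so that Eq.\eqref{eq:bal} becomes
\begin{equation}\label{eq:lambda}
\lambda\bigl(\fm p\fm q\bigr)=\frac{\ch pq}{\om q}\,\frac{\qd p}{\om p}.
\end{equation}
Locality allows one to pass from $\fm q$ to polynomials in it.

\begin{lem}\label{lem:local}
If $\alpha$ belongs to a local FC set $\g$, then for every primary $p$ and every
polynomial $f$
\begin{equation}\label{eq:poly}
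\lambda\bigl(\fm p\,f(\fm\alpha)\bigr)
=f\!\left(\frac{\ch p\alpha}{\om\alpha}\right)\frac{\qd p}{\om p}.
\end{equation}
\end{lem}

\begin{proof}
We begin with a standard observation (cf.\ \cite[Lemma 1]{BantayFC}). For
$\beta\in\g$, Eq.\eqref{eq:bal} and locality give
\[
\sum_\gamma N_{\alpha\beta}^\gamma\,\qd\gamma\,
\frac{\om\alpha\om\beta}{\om\gamma}
=\qd\alpha\qd\beta=\sum_\gamma N_{\alpha\beta}^\gamma\,\qd\gamma .
\]
The fractions have modulus $1$, so comparing real parts shows that
\begin{equation}\label{eq:mult}
\om\gamma=\om\alpha\om\beta\qquad\text{whenever }N_{\alpha\beta}^\gamma>0.
\end{equation}
By induction on $k\geq0$, it follows that $\fm\alpha^k=\sum_\beta c_\beta\fm\beta$,
where only primaries $\beta\in\g$ with $\om\beta=\om\alpha^k$ occur. Since
$\sum_\beta c_\beta\ch p\beta=\ch p\alpha^k$, summing Eq.\eqref{eq:lambda} over
$q=\beta$ with coefficients $c_\beta$ yields Eq.\eqref{eq:poly} for $f(x)=x^k$.
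Both sides are linear in $f$.
\end{proof}

\section{The Galois action}\label{sec:galois}

The next lemma holds for any primary. It is a way of reading the Galois symmetry
of $S$ \cite{CG} inside the Verlinde algebra.

\begin{lem}\label{lem:interp}
If the polynomial $f$ agrees with $\sigma$ on the eigenvalues of $\fm q$, then
\begin{equation}\label{eq:interp}
\fm{\sigma\vac}\,f(\fm q)
=\frac{\qd{\sigma\vac}\,\sigma(\qd q)}{\qd{\sigma q}}\,\fm{\sigma q}.
\end{equation}
\end{lem}

\begin{proof}
For any primary $w$, Eqs.\eqref{eq:sym} and \eqref{eq:gal} give
\[
\frac{\qd w\,\ch w{\sigma q}}{\qd{\sigma q}}
=\sigma\bigl(\ch qw\bigr)
=\frac{\sigma(\qd w)}{\sigma(\qd q)}\,f\bigl(\ch wq\bigr)
\qquad\text{and}\qquad
\frac{\qd w\,\ch w{\sigma\vac}}{\qd{\sigma\vac}}=\sigma(\qd w).
\]
Substituting the second equality into the first shows that the two sides of
Eq.\eqref{eq:interp} have the same image under every $\rho_w$.
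\end{proof}

\begin{prop}\label{prop:key}
If $\alpha$ belongs to a local FC set, then for every $\sigma$
\begin{equation}\label{eq:key}
\frac{\om{\sigma\alpha}}{\om{\sigma\vac}}
=\frac{\sigma\bigl(\om\alpha\,\qd\alpha\bigr)}{\sigma^2(\qd\alpha)}.
\end{equation}
\end{prop}

\begin{proof}
By Lagrange interpolation, choose a polynomial $f$ that agrees with $\sigma$ on
the eigenvalues of $\fm\alpha$ and at the point
$\ch{\sigma\vac}\alpha/\om\alpha=\sigma(\qd\alpha)/\om\alpha$. Apply $\lambda$ to
Eq.\eqref{eq:interp} with $q=\alpha$, and evaluate the left-hand side by Lemma
\ref{lem:local}. The result is
\[
\frac{\sigma^2(\qd\alpha)}{\sigma(\om\alpha)}\,
\frac{\qd{\sigma\vac}}{\om{\sigma\vac}}
=\frac{\qd{\sigma\vac}\,\sigma(\qd\alpha)}{\om{\sigma\alpha}},
\]
which is Eq.\eqref{eq:key}.
\end{proof}

\begin{thm}[Bantay]\label{thm:main}
If $\g$ is a local FC set, then $\qd\alpha\in\mathbb Z$ for all $\alpha\in\g$.
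\end{thm}

\begin{proof}
Put $x=\om\alpha\,\qd\alpha$. By Eqs.\eqref{eq:key} and \eqref{eq:cong},
$\sigma^2(x)=\sigma(x)$, i.e.\ $\sigma(x)=x$, for every $\sigma$. So the algebraic
integer $x$ is rational, and $\qd\alpha=|x|\in\mathbb Z$.
\end{proof}

Note that $\om\alpha=\pm1$ comes out at the same time, which is why half-integral
weights need no separate treatment.

\section{Avoiding the congruence property}\label{sec:sign}

Proposition \ref{prop:key} was proved without Eq.\eqref{eq:cong}, and by itself it
gives the theorem up to a sign.

\begin{cor}\label{cor:square}
If $\alpha$ belongs to a local FC set, then $\sigma(\qd\alpha)=\pm\qd\alpha$ for
every $\sigma$. In particular, $\qd\alpha^2\in\mathbb Z$.
\end{cor}

\begin{proof}
By Eq.\eqref{eq:key}, $\sigma^2(\qd\alpha)/\sigma(\qd\alpha)$ is a root of unity,
hence so is $\sigma(\qd\alpha)/\qd\alpha$. It is also real. Indeed, the charge
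conjugate $\overline\alpha$ has the same dimension as $\alpha$ and the transposed
fusion matrix, so $2\qd\alpha$ is an eigenvalue of the symmetric integer matrix
$\fm\alpha+\fm{\overline\alpha}$, and the same holds for all its Galois
conjugates.
\end{proof}

To fix the sign it is enough to exchange two copies of $\alpha$ once. Recall that
the braiding of a primary $p$ with itself in the channel $q$ is an operator
$R_p^q$ on a space of dimension $N_{pp}^q$, which satisfies
\begin{equation}\label{eq:braid}
\bigl(R_p^q\bigr)^2=\frac{\om q}{\om p^2}\,\mathbf 1
\qquad\text{and}\qquad
\sum_q\qd q\operatorname{Tr}R_p^q=\om p\,\qd p .
\end{equation}
These are the basic relations between twist and braiding, see
\cite[Appendix E]{Kitaev}. The first is also Eq.(2) of \cite{BantayFS}, and the
second is Eq.(3) of that paper summed against $\qd q$.

\begin{proof}[Proof of Theorem \ref{thm:main} without Eq.\eqref{eq:cong}]
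Apply $\sigma$ to $\qd\alpha^2=\sum_\gamma N_{\alpha\alpha}^\gamma\qd\gamma$. By
Corollary \ref{cor:square} the left-hand side is unchanged, while each term on the
right is multiplied by $\pm1$. As the terms are non-negative, none changes sign,
so $\qd\gamma\in\mathbb Z$ whenever $N_{\alpha\alpha}^\gamma>0$. (This step is
familiar from the dimension grading of \cite[Theorem 3.10]{GN}.) For such
$\gamma$, the operator $R_\alpha^\gamma$ is an involution by Eqs.\eqref{eq:mult}
and \eqref{eq:braid}, so its trace is an integer. The second part of
Eq.\eqref{eq:braid} now gives $\om\alpha\,\qd\alpha\in\mathbb Z$, hence
$\qd\alpha\in\mathbb Z$.
\end{proof}

\begin{rem}
Proposition \ref{prop:key} and Corollary \ref{cor:square} hold for all modular
data in the sense of \cite[Definition 1]{Gannon}, with
$\om p=T_{pp}/T_{\vac\vac}$. The axioms are that $S$ is symmetric and unitary
with $S_{\vac p}>0$, that $T$ is diagonal of finite order with $(ST)^3=S^2$, and
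that Verlinde's formula yields non-negative integers. The earlier proofs do not
apply in this generality, since such data need not satisfy Eq.\eqref{eq:cong},
nor come from a category. An example is the Ising $S$-matrix with
$T=\operatorname{diag}(1,-1,1)$, the last primary being the one of dimension
$\sqrt2$ (cf.\ \cite{RSW}): here Eq.\eqref{eq:cong} fails for that primary as soon
as $\sigma(\sqrt2)=-\sqrt2$.
\end{rem}

\section{Summary and outlook}

The integrality of quantum dimensions in a local FC set comes from evaluating one
linear functional on one identity of the Verlinde algebra, Eq.\eqref{eq:interp}.
Verlinde's formula and the modular relation already force
$\sigma(\qd\alpha)=\pm\qd\alpha$. The sign is then fixed by a single further
input, either the Galois symmetry of the weights or the braiding of $\alpha$ with
itself.

We do not know whether such an input is really needed, that is, whether there are
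abstract modular data with a local FC set containing a primary of irrational
dimension. By Section \ref{sec:sign}, that dimension would be the square root of
an integer, and the data would violate both Eq.\eqref{eq:cong} and the integrality
conditions on braiding traces found in \cite{BantayFS}.

\end{document}
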